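\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\e{\mathrm e}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}
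\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[A short proof of localization in the XXZ chain]
{A short proof of localization in the random XXZ spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgart and Klein proved spectral, eigenstate, and weak dynamical localization
for the infinite random XXZ spin chain in any fixed energy interval, at strong
disorder or large anisotropy. We give a short, self-contained proof of their
theorem in the same parameter region. Their earlier finite volume theorem is
not used. The simplification comes from allowing the $N$-particle Green
function estimates to lose a factor $C^N$. An induction on the energy then
closes on Green function matrix elements alone. The factor is removed at the
end, because $N$ particles have bounded energy only with factorially small
probability.
\end{abstract}

\maketitle
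\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model and an informal statement}

Place a spin-$\frac12$ at each site of $\La\subset\Z$ and regard a down spin as
a particle. A \emph{configuration} is a finite set $\x\subset\La$, and
$\phi_\x$ is the product state whose down spins occupy $\x$. These vectors are
an orthonormal basis of the state space. Let $\cN_i$ be the projection onto the
states with a particle at $i$, and let $\sigma_i^\pm$ be the ladder operators.
The Hamiltonian of the random XXZ chain is
\begin{equation}\label{eq:H}
H^\La=-\sum_{\set{i,i+1}\subset\La}
\Big(\tfrac1{2\Delta}\big(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+\big)
+\cN_i\cN_{i+1}\Big)+\sum_{i\in\La}(1+\lambda\omega_i)\cN_i ,
\end{equation}
with anisotropy $\Delta>1$ and disorder strength $\lambda>0$. \emph{The
$\omega_i$ are independent and identically distributed, take values in $[0,1]$,
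and have a density bounded by $\rho<\infty$.} The operator $H^\La$ is
nonnegative and conserves the number $N$ of particles. It is the direct sum of
its restrictions to the $N$-particle sectors, each of which is bounded. We
write $H=H^\Z$.

Our purpose is a new proof of the main theorem of \cite{EK25}, which is stated
precisely as Theorem~\ref{thm:main}.

\begin{theorem}[Elgart--Klein, informal version]
Let $E_0>0$. If $\lambda\Delta^2$ is large enough, then $H$ almost surely has
pure point spectrum in $[0,E_0]$, with exponentially decaying eigenfunctions.
The matrix elements of $\e^{-itH}\chi_{[0,E_0]}(H)$ decay exponentially in the
mean, uniformly in time and in the number of particles.
\end{theorem}

The difficulty is the uniformity in $N$. Two elementary facts take care of it.
First, $N$ particles can be placed on $L$ sites in at most
$\eps^{-N}\e^{\eps L}$ ways, for any $\eps>0$. Hence, if constants of the form
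$C^N$ are accepted, we may sum exponentially small terms over \emph{all}
configurations in a box. Second, the potential energy of $N$ given particles is
below $E_0$ with probability at most $C^N/N!$, and $1/N!$ absorbs every
constant $C^N$.

What remains is to treat three types of configurations.
\begin{enumerate}
\item If there are very many particles, or they are scattered over many places,
then with high probability all nearby configurations are classically forbidden.
A maximum principle gives decay.
\item If the particles form two distant groups, each group carries a definite
amount of energy. Decay follows from the result at a lower energy.
\item Otherwise the particles form a single group. To cross a site $m$, the
group needs one hop onto $m$ and one hop off it. Averaging over $\omega_m$ then
yields the small factor $(\lambda\Delta^2)^{-1/4}$.
\end{enumerate}

\subsection{Relation to earlier work}

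For a fixed number of particles, localization is due to Chulaevsky and Suhov
\cite{CS} and to Aizenman and Warzel \cite{AW}. For the XXZ chain, bounds
uniform in $N$ were first obtained in the droplet spectrum, by Beaud and Warzel
\cite{BW} and by Elgart, Klein, and Stolz \cite{EKS}. Elgart and Klein reached
arbitrary fixed energy intervals in two papers. In \cite{EK22} they proved
operator norm estimates for finite volume resolvents, with constants that grow
with the volume. In \cite{EK25} they removed the volume dependence by a second
induction, which alternates between Green functions and eigencorrelators, and
then passed to the infinite chain by a theorem of \cite{AW}. Their later paper
\cite{EK26}, on slow propagation of information, builds on the finite volume
theory. We know of no other proof of Theorem~\ref{thm:main}.

The argument below replaces both inductions by a single one. It needs no
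operator norm estimates, spectrally lifted Hamiltonians, filter functions,
finite volume eigencorrelators, or infinite volume limit. Apart from textbook
analysis, it quotes two classical facts: Boole's identity and spectral
averaging. Both are stated in Section~\ref{sec:basic}.

Several of the ideas are borrowed. The induction on the energy, the lowering of
the energy when the particles split, and the use of large deviations for large
$N$ come from \cite{EK22,EK25}. The Hausdorff distance, the distinction between
clustered and split configurations, and the form of the eigenfunction estimate
come from \cite{AW}. Fractional moments were introduced in \cite{AM}.
Lemma~\ref{lem:apriori} is a standard bound \cite{AENSS,AW}, and
Lemma~\ref{lem:cut} is a one-dimensional version of the decoupling in
\cite{ASFH}. Section~\ref{sec:infinite} uses Chebyshev's inequality in the
energy, as in \cite{MS,ETV,Chu}, and generalized eigenfunctions, as in
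\cite{GK}. What is added here is the bookkeeping with $C^N$ and $1/N!$, and the
resulting short induction.

\section{The main result and its two steps}

Let $\cP_N(\La)$ be the set of $N$-particle configurations in $\La$, and
$\cP_N=\cP_N(\Z)$. For a nonempty configuration $\x$ and an integer $r\ge0$, put
\[
[\x]_r=\set{i\in\Z:\dist(i,\x)\le r},\qquad
\abs{\x}_2=\Big(\sum_{i\in\x}i^2\Big)^{1/2}.
\]
Decay is measured in the Hausdorff distance
\[
d(\x,\y)=\min\set{r:\ \x\subset[\y]_r\ \text{ and }\ \y\subset[\x]_r}
\qquad\text{for }\x,\y\in\cP_N ,
\]
and we set $d(\x,\y)=\infty$ if $\abs\x\ne\abs\y$. We write
$\psi(\x)=\scal{\phi_\x,\psi}$. A \emph{center of localization} of a unit
vector $\psi\in\ell^2(\cP_N)$ is any $\x_\psi\in\cP_N$ such that
\begin{equation}\label{eq:center}
\abs{\psi(\x_\psi)}^2\ge S_N^{-1}(1+\abs{\x_\psi}_2)^{-N-1},\qquad
S_N=\sum_{\bu\in\cP_N}(1+\abs\bu_2)^{-N-1}<\infty .
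\end{equation}
A center exists because both sides of this inequality sum to $1$ over $\cP_N$.
We let $B_1(I)$ be the set of Borel functions that are bounded by $1$ and
vanish outside $I$.

Throughout, $\Delta_0>1$, $\lambda_0>0$, and $E_0\ge0$ are given, and
\[
\Delta\ge\Delta_0,\qquad\lambda\ge\lambda_0,\qquad
\delta=1-\tfrac1{\Delta_0},\qquad I=[0,E_0].
\]
The constants $C\ge1$ and $c>0$ may change at each occurrence. They depend only
on $\Delta_0,\lambda_0,\rho,E_0$, and on any parameters shown as subscripts. In
particular, $C$ and $c$ do not depend on $N$, $\La$, $\Delta$, or $\lambda$.

\begin{theorem}\label{thm:main}
There is $Y=Y(\Delta_0,\lambda_0,\rho,E_0)$ such that the following statements
hold whenever $\lambda\Delta^2\ge Y$.
\begin{enumerate}
\item Almost surely, $H$ has pure point spectrum in $I$, and each normalized
eigenfunction $\psi$ with eigenvalue in $I$ has a definite particle number $N$.
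If $N\ge1$ and $\x_\psi$ is a center of localization of $\psi$, then
\begin{equation}\label{eq:eigen}
\abs{\psi(\y)}\le C_{\omega,N}\,(1+\abs{\x_\psi}_2)^{N+1}\e^{-c\,d(\x_\psi,\y)}
\qquad\text{for all }\y .
\end{equation}
\item For all nonempty configurations $\x$ and $\y$,
\begin{equation}\label{eq:dyn}
\E\sup_{f\in B_1(I)}\abs{\scal{\phi_\x,f(H)\phi_\y}}\le C\e^{-c\,d(\x,\y)} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Since $H\ge0$, the choice $E_0=q+\frac14$ covers the interval
$I_{\le q}=\big(-\infty,(q+\frac14)(1-\frac1\Delta)\big)$ and gives
\cite[Theorem~2.1]{EK25}. The prefactor in \eqref{eq:eigen} is printed there as
$\abs{\x_\psi}_2^{N+1}$. This vanishes for $\x_\psi=\set0$, so it has to be
read as above, which is also its form in \cite{AW}. For every other center the
two versions are equivalent.
\end{remark}

For finite $\La$ and $N\ge1$, consider $H^\La$ on $\ell^2(\cP_N(\La))$. A fixed
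$E\in\R$ is almost surely not an eigenvalue. Indeed, $\det(H^\La-E)$ is a
polynomial in $\omega$, and it is nonzero because adding $t$ to every
$\omega_i$ adds $\lambda Nt$ to $H^\La$. For $\x,\y\in\cP_N(\La)$ define
\[
G_E^\La(\x,\y)=\scal{\phi_\x,(H^\La-E)^{-1}\phi_\y},\qquad
g_E^\La(\x,\y)=\E\abs{G_E^\La(\x,\y)}^{1/4}.
\]
Both are real and symmetric in $\x,\y$. We set them equal to zero if $\x$ or
$\y$ is not contained in $\La$.

Theorem~\ref{thm:main} is the combination of the next two theorems.

\begin{theorem}[Finite systems]\label{thm:finite}
There is $Y=Y(\Delta_0,\lambda_0,\rho,E_0)$ such that, if
$\lambda\Delta^2\ge Y$, then
\begin{equation}\label{eq:green}
g_E^\La(\x,\y)\le C^N\e^{-c\,d(\x,\y)}
\end{equation}
for all $E\le E_0$, all finite $\La\subset\Z$, all $N\ge1$, and all
$\x,\y\in\cP_N$.
\end{theorem}

\begin{theorem}[From finite systems to the infinite chain]\label{thm:infinite}
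Suppose that \eqref{eq:green} holds for all $E\in I$, all finite $\La$, all
$N\ge1$, and all $\x,\y\in\cP_N$. Then both conclusions of
Theorem~\ref{thm:main} hold.
\end{theorem}

Section~\ref{sec:basic} collects the tools. Theorems~\ref{thm:finite} and
\ref{thm:infinite} are proved in Sections~\ref{sec:finite} and
\ref{sec:infinite}. Appendix~\ref{app} shows that eigenfunctions have a
definite particle number.

\section{Basic properties of the chain}\label{sec:basic}

From now on we work in a sector with $N\ge1$ particles.

\subsection{The configuration graph}

Write $\bu\sim\bu'$ if $\bu'$ arises from $\bu$ by a \emph{hop}, that is, by
moving one particle to an empty adjacent site. Let $W(\bu)\ge1$ be the number
of connected components of $\bu$, and let $V(\bu)=\sum_{i\in\bu}\omega_i$. By
\eqref{eq:H},
\begin{equation}\label{eq:graph}
(Hf)(\bu)=\big(W(\bu)+\lambda V(\bu)\big)f(\bu)
-\tfrac1{2\Delta}\sum_{\bu'\sim\bu}f(\bu'),
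\end{equation}
and $H^\La$ is the compression of $H$ to $\ell^2(\cP_N(\La))$. Each $\bu$ has
exactly $2W(\bu)$ neighbors. So the hopping term is bounded by $W/\Delta$ as a
quadratic form, and
\begin{equation}\label{eq:gap}
H^\La\ge\delta W\ge\delta .
\end{equation}

For finite $D\subset\Z$ let
\[
\partial D=\set{(\bu,\bu'):\ \bu\in\cP_N(D),\ \bu'\sim\bu,\ \bu'\not\subset D}.
\]
Let $E\notin\sigma(H^D)$ and $\x\in\cP_N(D)$. Restricting \eqref{eq:graph} to
$\cP_N(D)$ and inverting $H^D-E$, we get, for any function $f$ on $\cP_N$,
\begin{equation}\label{eq:poisson}
f(\x)=\sum_{\bu\in\cP_N(D)}G_E^D(\x,\bu)\,\big((H-E)f\big)(\bu)
+\tfrac1{2\Delta}\sum_{(\bu,\bu')\in\partial D}G_E^D(\x,\bu)f(\bu').
\end{equation}
In particular, for $\x\subset D\subset\La$,
\begin{equation}\label{eq:resolvent}
G_E^\La(\x,\y)=G_E^D(\x,\y)
+\tfrac1{2\Delta}\sum_{(\bu,\bu')\in\partial D}G_E^D(\x,\bu)\,G_E^\La(\bu',\y).
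\end{equation}

\subsection{Counting}

Define a scale $n$ and the \emph{size} $\ell(\x)$ of a configuration by
\[
n=\lceil N\log(3N)\rceil\ge N,\qquad \ell(\x)=\diam\x+n .
\]
The scale is chosen so that, for any given $C$ and $c$,
\begin{equation}\label{eq:absorb}
\sup_{N\ge1}C^N\e^{-cn}<\infty ,
\end{equation}
while $1/N!\le(\e/N)^N\le\e\,(3\e)^N\e^{-n}$.

Let $B(\x,r)$ be the set of configurations that can be reached from $\x$ in at
most $r$ hops. They satisfy $d(\x,\bu)\le r$. Put $K=1+8E_0/\delta$. For all
$\eps,\beta>0$ and $m\in\Z$ we have
\begin{gather}
\abs{\cP_N(D)}+\abs{\partial D}\le C_\eps^N\e^{\eps r}
\quad\text{if }\abs D\le Kr,
\qquad\qquad \abs{B(\x,r)}\le C_\eps^N\e^{\eps r},\label{eq:count}\\
\sum_{\bu\in\cP_N:\,\min\bu=m}\e^{-\beta\ell(\bu)}
=\sum_{\bu\in\cP_N:\,\max\bu=m}\e^{-\beta\ell(\bu)}\le C_\beta .\label{eq:sum}
\end{gather}
The first bound follows from $\abs{\partial D}\le2N\abs{\cP_N(D)}$ and
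$\binom LN\le L^N/N!\le t^{-N}\e^{tL}$, with $t=\eps/K$. For the second, note
that the displacements of the $N$ particles form a vector of $\ell^1$ norm at
most $r$. Hence
$\abs{B(\x,r)}\le\e^{\eps r}\big(\sum_{k\in\Z}\e^{-\eps\abs k}\big)^N$.
Finally, summing over the $N-1$ spacings shows that each sum in \eqref{eq:sum}
equals $\e^{-\beta n}(\e^\beta-1)^{1-N}$, which is bounded by
\eqref{eq:absorb}.

\subsection{Averaging}

Here are the two results that we quote. For subsets of $\R$, $\abs{\,\cdot\,}$
is Lebesgue measure.

\smallskip\noindent\emph{Boole's identity} \cite{Boole}. For finitely many
$a_k\in\R$ and $p_k>0$, and for $\tau>0$, the set
$\{t\in\R:|\sum_kp_k/(a_k+t)|>\tau\}$ has measure $2\tau^{-1}\sum_kp_k$.

\smallskip\noindent\emph{Spectral averaging} \cite[Corollary~4.2]{CH}. If $A$
is a bounded self-adjoint operator, $P$ is an orthogonal projection,
$\phi\in\Ran P$ is a unit vector, and $J\subset\R$ is a Borel set, then
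\begin{equation}\label{eq:SA}
\int_\R\norm{\chi_J(A+tP)\phi}^2dt\le\abs J .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $0<s<1$, $i\in\x$, and $j\in\y$, where $i=j$ is permitted. Let
$\E_{\set{i,j}}$ denote the average over $\omega_i$ and $\omega_j$. Then, for
finite $\La$ and $E\in\R$, almost surely
\[
\E_{\set{i,j}}\abs{G_E^\La(\x,\y)}^s\le C_s\lambda^{-s}.
\]
\end{lemma}

\begin{proof}
Let $A$ be a real symmetric matrix and $a,b$ real vectors of norm at most $1$.
Then $\scal{a,(A+t)^{-1}b}=\sum_kp_k/(a_k+t)$ with $\sum_k\abs{p_k}\le1$.
Apply Boole's identity separately to the positive and the negative $p_k$. It
shows that $|\langle a,(A+\lambda t)^{-1}b\rangle|>\tau$ on a set of $t$ of
measure at most $4/(\lambda\tau)$. Therefore
\begin{equation}\label{eq:boole}
\int_0^1\abs{\scal{a,(A+\lambda t)^{-1}b}}^sdt\le\frac{(4/\lambda)^s}{1-s}.
\end{equation}

We may assume $\x,\y\subset\La$. Let $T=\sum_{k\in\set{i,j}}\cN_k$. Then
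$H^\La-\lambda\omega_iT$ depends on $\omega_i,\omega_j$ only through
$\omega_j-\omega_i$. The block of $H^\La-E$ on $\ker T$ is
$H^{\La\setminus\set{i,j}}-E$, which is almost surely invertible. By the Schur
complement formula, the compression of $(H^\La-E)^{-1}$ to $\Ran T$ has the
form $T^{-1/2}(A+\lambda\omega_i)^{-1}T^{-1/2}$. Here $A$ is real symmetric and
again depends on $\omega_i,\omega_j$ only through their difference. We have
$\phi_\x,\phi_\y\in\Ran T$, and $T\ge1$ on $\Ran T$. Bound the densities by
$\rho$ and integrate over $\omega_i$ by \eqref{eq:boole}, keeping
$\omega_j-\omega_i$ fixed. If $i\ne j$, then integrate over
$\omega_j-\omega_i\in[-1,1]$.
\end{proof}

\subsection{The classically forbidden region}

Call $h:\cP_N\to[0,\infty)$ a \emph{subsolution at} $\bu$ if
\[
\big(W(\bu)+\lambda V(\bu)-E_0\big)h(\bu)
\le\tfrac1{2\Delta}\sum_{\bu'\sim\bu}h(\bu').
\]
We shall use two examples, both immediate from \eqref{eq:graph}.
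\begin{itemize}
\item For $E\le E_0$, the function $h(\bu)=\abs{G_E^\La(\bu,\y)}$ is a
subsolution at every $\bu\ne\y$.
\item The function $h(\bu)=\norm{\chi_I(H)\phi_\bu}$ is a subsolution
everywhere, since $\norm{H\chi_I(H)\phi_\bu}\le E_0h(\bu)$.
\end{itemize}
Call $\x\in\cP_N$ \emph{$r$-tame} if
\[
r>n\qquad\text{and}\qquad\abs{[\x]_r}\le Kr .
\]
Finally, let $\theta=(1-\delta)/(1-\frac\delta2)<1$.

\begin{lemma}\label{lem:forbidden}
Let $r\ge1$ be an integer and let $\x\in\cP_N$ be not $r$-tame. There is an
event $\cF$ with $\P(\cF)\le C^N\e^{-r/2}$ outside of which
\begin{equation}\label{eq:max}
h(\x)\le\theta^r\max_{\bu\in B(\x,r)}h(\bu)
\end{equation}
for every $h$ that is a subsolution on $B(\x,r-1)$. If $E_0=0$, then
\eqref{eq:max} holds for these $h$ for all $\x$, $r$, and $\omega$.
\end{lemma}

\begin{proof}
Call $\bu$ \emph{allowed} if $\frac\delta2W(\bu)<E_0$ and
$\lambda V(\bu)<E_0$. Let $\cF$ be the event that $B(\x,r)$ contains an allowed
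configuration. It is empty if $E_0=0$. If $\bu$ is not allowed, then
$W(\bu)+\lambda V(\bu)-E_0\ge(1-\frac\delta2)W(\bu)$. Since $\bu$ has
$2W(\bu)$ neighbors and $1/\Delta\le1-\delta$, a subsolution at $\bu$ satisfies
$h(\bu)\le\theta\max_{\bu'\sim\bu}h(\bu')$. Outside $\cF$ we can iterate this
$r$ times, which gives \eqref{eq:max}.

Suppose $r>n$. An allowed $\bu\in B(\x,r)$ would give
\[
\abs{[\x]_r}\le\abs{[\bu]_{2r}}\le N+4rW(\bu)\le Kr ,
\]
and $\x$ would be $r$-tame. So $\cF$ is empty in this case.

Suppose $r\le n$. The formula for the volume of a simplex gives
\[
\P\set{\lambda V(\bu)<E_0}\le\frac{(\rho E_0/\lambda_0)^N}{N!}\le C^N\e^{-n}.
\]
By \eqref{eq:count} with $\eps=\frac12$, we get
$\P(\cF)\le C^N\e^{r/2-n}\le C^N\e^{-r/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

It suffices to treat $E_0\in\set{0,\delta,2\delta,\dots}$, and we do so by
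induction. If $E_0=0$, then \eqref{eq:gap} gives
$\abs{G_E^\La(\bu,\y)}\le\delta^{-1}$. So \eqref{eq:max} with $r=d(\x,\y)$
gives $\abs{G_E^\La(\x,\y)}\le\delta^{-1}\theta^{d(\x,\y)}$, which implies
\eqref{eq:green}.

Now let $E_0\ge\delta$, and assume that the theorem holds for $E_0-\delta$ with
threshold $Y'$. For the rest of the section we take $\lambda\Delta^2\ge Y'$,
fix $E\le E_0$, and drop the subscript $E$. All sets $\La$ are finite. The
first lemma gives decay up to the size of the configurations.

\begin{lemma}\label{lem:size}
For all $\La$ and all $\x,\y\in\cP_N$,
\[
g^\La(\x,\y)\le C^N\e^{-c\min\set{d(\x,\y),\ \ell(\x)+\ell(\y)}}.
\]
\end{lemma}

\begin{proof}
We may assume $\x,\y\subset\La$ and, by symmetry, $\ell(\x)\ge\ell(\y)$. Put
\[
r=\left\lfloor\frac{\min\set{d(\x,\y),\ell(\x)}}{K+1}\right\rfloor .
\]
It is enough to show that $g^\La(\x,\y)\le C^N\e^{-cr}$. For $r=0$ this follows
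from Lemma~\ref{lem:apriori}, so let $r\ge1$.

Suppose first that $\x$ is not $r$-tame. Since $\y\notin B(\x,r-1)$,
Lemma~\ref{lem:forbidden} applies to $\abs{G^\La(\cdot,\y)}$. Using the
Cauchy--Schwarz inequality on $\cF$, we find
\[
g^\La(\x,\y)\le\P(\cF)^{1/2}\Big(\E\abs{G^\La(\x,\y)}^{1/2}\Big)^{1/2}
+\theta^{r/4}\sum_{\bu\in B(\x,r)}g^\La(\bu,\y).
\]
This is at most $C^N\e^{-cr}$, by Lemma~\ref{lem:apriori} and \eqref{eq:count}
with $\eps$ small.

Suppose now that $\x$ is $r$-tame. Then
\[
\diam\x=\ell(\x)-n>Kr\ge\abs{[\x]_r},
\]
so some site $m$ with $\min\x<m<\max\x$ lies outside $[\x]_r$. Let
$D=\La\cap[\x]_r$. Subscripts $-$ and $+$ will denote the parts of a set to the
left and to the right of $m$. The operator $H^D$ conserves the number of
particles on each side. On the sector that contains $\phi_\x$ it equals
$H^{D_-}\otimes1+1\otimes H^{D_+}$, and both factors have at least one
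particle.

Let $\bu$ belong to this sector. Then
$d(\x,\bu)\le\max\set{d(\x_-,\bu_-),d(\x_+,\bu_+)}$. Assume that the maximum is
attained on the right; the other case is symmetric. Let $\varphi_k$ be a real
orthonormal eigenbasis of $H^{D_-}$ with $\abs{\x_-}$ particles, and let
$\nu_k$ be the eigenvalues. Then
\[
G^D(\x,\bu)=\sum_k\varphi_k(\x_-)\varphi_k(\bu_-)\,
G^{D_+}_{E-\nu_k}(\x_+,\bu_+).
\]
The $\nu_k$ are independent of the random variables in $D_+$, and
$E-\nu_k\le E_0-\delta$ by \eqref{eq:gap}. So the induction hypothesis applies
to each term, after conditioning on the variables in $D_-$. We bound
$\abs{\varphi_k}$ by $1$ and the number of terms by \eqref{eq:count}, with
$\eps$ small. The result is
\begin{equation}\label{eq:split}
g^D(\x,\bu)\le C^N\e^{-cr}\qquad\text{whenever }d(\x,\bu)\ge r .
\end{equation}
For $\bu$ outside the sector of $\x$, the left side is zero.

We insert this into \eqref{eq:resolvent}. The first term there is covered by
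\eqref{eq:split}, as $d(\x,\y)\ge r$. A pair $(\bu,\bu')\in\partial D$
contributes only if $\bu'\subset\La$. In that case a particle hops out of
$[\x]_r$, so $d(\x,\bu)\ge r$. By the Cauchy--Schwarz inequality,
\[
\E\abs{G^D(\x,\bu)G^\La(\bu',\y)}^{1/4}\le g^D(\x,\bu)^{1/2}
\Big(\E\abs{G^D(\x,\bu)}^{1/4}\abs{G^\La(\bu',\y)}^{1/2}\Big)^{1/2}.
\]
The last factor is at most $C$, by $a^{1/4}b^{1/2}\le a^{3/4}+b^{3/4}$ and
Lemma~\ref{lem:apriori}. Thus
$g^\La(\x,\y)\le(1+\abs{\partial D})\,C^N\e^{-cr}$, and one more use of
\eqref{eq:count} finishes the proof.
\end{proof}

We record a consequence that is free of $C^N$. Since
$\abs{\ell(\x)-\ell(\y)}\le2d(\x,\y)$, the condition
$d(\x,\y)\ge\min\set{\ell(\x),\ell(\y)}$ implies
$\ell(\x)+\ell(\y)\le4d(\x,\y)$. Since $\ell\ge n$, half of the decay in
Lemma~\ref{lem:size} then absorbs $C^N$, by \eqref{eq:absorb}. So there are
constants $C_1$ and $\beta>0$, which we now fix, such that
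\begin{equation}\label{eq:near}
g^\La(\x,\y)\le C_1\e^{-3\beta(\ell(\x)+\ell(\y))}
\qquad\text{if }d(\x,\y)\ge\min\set{\ell(\x),\ell(\y)} .
\end{equation}

The next lemma supplies the small parameter.

\begin{lemma}\label{lem:cut}
Let $\x,\y\in\cP_N(\La)$ and $\max\x<m<\min\y$. Let $\La_-$ and $\La_+$ be the
parts of $\La$ strictly to the left and to the right of $m$. Then
\[
g^\La(\x,\y)\le\frac C{(\lambda\Delta^2)^{1/4}}
\sum_{\bv:\,\max\bv=m-1}g^{\La_-}(\x,\bv)
\sum_{\bu:\,\min\bu=m+1}g^{\La_+}(\bu,\y).
\]
\end{lemma}

\begin{proof}
For $\bv$ and $\bu$ as in the sums, let $\bv'$ and $\bu'$ be obtained by moving
the particle next to $m$ onto $m$. Apply \eqref{eq:resolvent} at $\x$ with
$D=\La_-$, and then at $\y$ with $D=\La_+$. Both times the first term vanishes,
and we get
\[
G^\La(\x,\y)=\frac1{4\Delta^2}\sum_{\bv,\bu}
G^{\La_-}(\x,\bv)\,G^\La(\bv',\bu')\,G^{\La_+}(\bu,\y).
\]
Take the power $\frac14$ term by term. Only the middle factor depends on
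$\omega_m$, and $m\in\bv'\cap\bu'$. By Lemma~\ref{lem:apriori} with $i=j=m$,
its average over $\omega_m$ is at most $C\lambda^{-1/4}$. The two outer factors
are independent.
\end{proof}

\begin{lemma}\label{lem:far}
There is $Y\ge Y'$, depending only on $\Delta_0,\lambda_0,\rho,E_0$, such that
for $\lambda\Delta^2\ge Y$, all $\La$, and all $\x,\y\in\cP_N$,
\[
g^\La(\x,\y)\le C_1\e^{-\beta(\min\y-\min\x)}
\qquad\text{if }\min\y-\min\x\ge\ell(\y).
\]
\end{lemma}

\begin{proof}
Fix $\y$ and a finite set $\La_0$, and write $j(\x)=\min\y-\min\x$. Let
$\Theta\ge0$ be the smallest number such that
\begin{equation}\label{eq:Theta}
g^\La(\x,\y)\le\Theta\,\e^{-\beta(j(\x)+\ell(\x))}
\qquad\text{for all }\La\subset\La_0\text{ and all }\x
\text{ with }j(\x)\ge\ell(\y).
\end{equation}
Only finitely many pairs $(\La,\x)$ matter, so $\Theta<\infty$ by
Lemma~\ref{lem:apriori}. We will show that $\Theta\le C_1$. Let
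$\x,\y\subset\La\subset\La_0$ and $j(\x)\ge\ell(\y)$.

If $j(\x)\le2\ell(\x)+\ell(\y)+1$, then
$j(\x)+\ell(\x)\le3(\ell(\x)+\ell(\y))$. Since $d(\x,\y)\ge j(\x)\ge\ell(\y)$,
the estimate \eqref{eq:near} gives
$g^\La(\x,\y)\le C_1\e^{-\beta(j(\x)+\ell(\x))}$.

Otherwise we apply Lemma~\ref{lem:cut} with $m=\min\x+2\ell(\x)+1$. Every $\bv$
in the first sum has $d(\x,\bv)\ge m-1-\max\x\ge\ell(\x)$. So \eqref{eq:near}
and \eqref{eq:sum} give
\[
\sum_\bv g^{\La_-}(\x,\bv)\le C\e^{-3\beta\ell(\x)}.
\]
Every $\bu$ in the second sum has $j(\bu)=j(\x)-2\ell(\x)-2\ge\ell(\y)$. So
\eqref{eq:Theta} and \eqref{eq:sum} give
\[
\sum_\bu g^{\La_+}(\bu,\y)\le C\,\Theta\,\e^{-\beta(j(\x)-2\ell(\x))}.
\]
Multiplying, we obtain
$g^\La(\x,\y)\le C_2(\lambda\Delta^2)^{-1/4}\,\Theta\,
\e^{-\beta(j(\x)+\ell(\x))}$, where $C_2$ depends only on
$\Delta_0,\lambda_0,\rho,E_0$.

Take $Y=\max\set{Y',(2C_2)^4}$. The two cases together give
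$\Theta\le\max\set{C_1,\Theta/2}$, and hence $\Theta\le C_1$.
\end{proof}

We can now complete the induction. Let $\lambda\Delta^2\ge Y$ and
$d=d(\x,\y)$, and assume by symmetry that $\min\x\le\min\y$. If
$\ell(\x)+\ell(\y)\ge d/2$, then \eqref{eq:green} follows from
Lemma~\ref{lem:size}. If not, then
\[
\min\y-\min\x\ge d-\diam\x-\diam\y>d/2>\ell(\y),
\]
and \eqref{eq:green} follows from Lemma~\ref{lem:far}.\qed

\section{Proof of Theorem \ref{thm:infinite}}\label{sec:infinite}

We work directly with $H$ on $\ell^2(\cP_N)$. For $\x,\y\in\cP_N$ let
\[
\cQ(\x,\y)=\inf_J\Big(\norm{\chi_J(H)\phi_\x}
+\norm{\chi_{I\setminus J}(H)\phi_\y}\Big),
\]
where $J$ ranges over the Borel subsets of $I$. This quantity is small when
$\phi_\x$ and $\phi_\y$ live on nearly disjoint sets of energies in $I$. It is
symmetric in $\x,\y$ and at most $1$. It is measurable in $\omega$, because it
suffices to let $J$ range over the traces on $I$ of finite unions of rational
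intervals.

For $f\in B_1(I)$, and for any normalized eigenfunction $\psi$ with eigenvalue
in $I$,
\begin{equation}\label{eq:dominate}
\abs{\scal{\phi_\x,f(H)\phi_\y}}\le\cQ(\x,\y),\qquad
\abs{\psi(\x)\psi(\y)}\le\cQ(\x,\y).
\end{equation}
For the first bound, write $f=f\chi_J+f\chi_{I\setminus J}$. For the second,
note that $\abs{\psi(\x)}\le\norm{\chi_J(H)\phi_\x}$ if the eigenvalue is in
$J$, and $\abs{\psi(\y)}\le\|\chi_{I\setminus J}(H)\phi_\y\|$ if it is not.

\begin{lemma}\label{lem:Q}
Under the hypothesis of Theorem~\ref{thm:infinite},
$\E\,\cQ(\x,\y)\le C\e^{-c\,d(\x,\y)}$ for all $N\ge1$ and $\x,\y\in\cP_N$.
\end{lemma}

\begin{proof}
Take $J=\emptyset$ and apply Lemma~\ref{lem:forbidden} to
$h(\bu)=\norm{\chi_I(H)\phi_\bu}\le1$. For $r\ge1$ this gives
\begin{equation}\label{eq:Qwild}
\E\,\cQ(\x,\y)\le\theta^r+C^N\e^{-r/2}\qquad\text{if $\y$ is not $r$-tame}.
\end{equation}
No configuration is $n$-tame, so we always have
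$\E\,\cQ(\x,\y)\le C^N\e^{-cn}$. We will prove that also
\begin{equation}\label{eq:QN}
\E\,\cQ(\x,\y)\le C^N\e^{-c\,d(\x,\y)}.
\end{equation}
The geometric mean of these two bounds yields the lemma, by \eqref{eq:absorb}.

To prove \eqref{eq:QN} we may assume $r:=d(\x,\y)-1\ge1$. By symmetry we may
assume that some $m\in\x$ lies outside $D=[\y]_r$. By \eqref{eq:Qwild} we may
assume that $\y$ is $r$-tame, so that $\abs D\le Kr$. Every
$(\bu,\bu')\in\partial D$ satisfies $d(\y,\bu)\ge r$. Let $\eta=\e^{-cr}$, with
$c$ as in \eqref{eq:green}, and define
\[
J=\set{E\in I:\ E\in\sigma(H^D)\ \text{ or }\ \abs{G_E^D(\y,\bu)}>\eta
\ \text{ for some }(\bu,\bu')\in\partial D}.
\]
By Chebyshev's inequality, \eqref{eq:green}, and Fubini's theorem,
$\E\abs J\le E_0\abs{\partial D}\,C^N\eta^{3/4}$. The set $J$ does not depend
on $\omega_m$, and $\phi_\x\in\Ran\cN_m$. So \eqref{eq:SA}, with $P=\cN_m$ and
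$t=\lambda\omega_m$, gives
\begin{equation}\label{eq:bad}
\E\norm{\chi_J(H)\phi_\x}^2\le\frac\rho\lambda\,\E\abs J
\le C^N\abs{\partial D}\,\eta^{3/4}.
\end{equation}

By the spectral theorem, $H$ is unitarily equivalent to multiplication by a
real function $E(\xi)$ on some $L^2$ space. Let $\widehat\phi_\bu(\xi)$ be the
image of $\phi_\bu$. Each $H\phi_\bu$ is a finite linear combination of basis
vectors, and $H$ is real symmetric. Hence, for almost every $\xi$, the function
$f(\bu)=\widehat\phi_\bu(\xi)$ solves $(H-E(\xi))f=0$ at every $\bu$. If
$E(\xi)\in I\setminus J$, then \eqref{eq:poisson} gives
\[
|\widehat\phi_\y(\xi)|\le\eta\sum_{(\bu,\bu')\in\partial D}
|\widehat\phi_{\bu'}(\xi)| .
\]
Taking $L^2$ norms over this set of $\xi$, we obtain
\begin{equation}\label{eq:good}
\norm{\chi_{I\setminus J}(H)\phi_\y}\le\eta\abs{\partial D}.
\end{equation}
Now \eqref{eq:QN} follows from \eqref{eq:bad}, \eqref{eq:good}, and
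\eqref{eq:count} with $\eps$ small.
\end{proof}

Lemma~\ref{lem:Q} and \eqref{eq:dominate} prove \eqref{eq:dyn} when
$\abs\x=\abs\y$. In all other cases the left side of \eqref{eq:dyn} is zero.

It remains to prove part (1) of Theorem~\ref{thm:main}. With $c$ as in
Lemma~\ref{lem:Q}, let
\[
Z_N=\sum_{\x,\y\in\cP_N}(1+\abs\x_2)^{-N-1}\,\e^{c\,d(\x,\y)/2}\,\cQ(\x,\y)^2 .
\]
We have $\cQ^2\le\cQ$, and at most $(N(2r+1))^N$ configurations $\y$ satisfy
$d(\x,\y)\le r$. Hence $\E Z_N<\infty$. So, almost surely, $Z_N<\infty$ for all
$N$. Fix such an $\omega$ for which the conclusion of Lemma~\ref{lem:number}
also holds.

Let $\varphi$ be the projection of $\chi_I(H)\phi_\x$ onto the continuous
subspace of $H$. This projection is a Borel function of $H$, so
\eqref{eq:dominate} bounds $|\langle\phi_\y,\e^{-itH}\varphi\rangle|^2$ by
$\cQ(\x,\y)^2$, which is summable in $\y$. For every $T>0$,
\[
\norm\varphi^2=\sum_{\y\in\cP_N}\frac1T\int_0^T
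\abs{\scal{\phi_\y,\e^{-itH}\varphi}}^2dt .
\]
By Wiener's theorem each term tends to $0$ as $T\to\infty$, and dominated
convergence gives $\varphi=0$. Thus the spectrum in $I$ is pure point.

Finally, let $\psi$ be a normalized eigenfunction with eigenvalue in $I$. By
Lemma~\ref{lem:number} it lies in a single sector $\ell^2(\cP_N)$. If $N\ge1$,
then \eqref{eq:dominate} gives, for $\y\in\cP_N$,
\[
\abs{\psi(\x_\psi)}^2\abs{\psi(\y)}^2
\le Z_N\,(1+\abs{\x_\psi}_2)^{N+1}\e^{-c\,d(\x_\psi,\y)/2}.
\]
Together with \eqref{eq:center}, this is \eqref{eq:eigen} with
$C_{\omega,N}=(S_NZ_N)^{1/2}$ and rate $c/4$.\qed

\appendix

\section{The particle number of an eigenfunction}\label{app}

The statement of \cite[Theorem~2.1]{EK25} assigns a particle number to every
eigenfunction. The following Hellmann--Feynman argument justifies this.

\begin{lemma}\label{lem:number}
Almost surely, no two different particle number sectors of $H$ have a common
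eigenvalue.
\end{lemma}

\begin{proof}
Fix $N\ne N'$. For $i\in\Z$, let $\Omega_i$ be the set of $\omega$ for which
there are normalized eigenfunctions $\psi\in\ell^2(\cP_N)$ and
$\psi'\in\ell^2(\cP_{N'})$ that have the same eigenvalue and satisfy
$\norm{\cN_i\psi}\ne\norm{\cN_i\psi'}$. Since
$\sum_i\norm{\cN_i\psi}^2=N$ and $\sum_i\norm{\cN_i\psi'}^2=N'$, it suffices to
show that $\P(\Omega_i)=0$. The set $\Omega_i$ is a projection of a Borel
subset of a Polish space, so it is measurable for the completion of $\P$. By
Fubini's theorem it suffices to show that, with the other variables fixed, only
countably many values $t=\omega_i$ give a point of $\Omega_i$.

For each such $t$ choose $\psi_t$ and $\psi_t'$ as above, with eigenvalue
$E_t$. For two such values $t$ and $\tau$, the eigenvalue equations give
\[
(E_t-E_\tau)\scal{\psi_\tau,\psi_t}
=\lambda(t-\tau)\scal{\psi_\tau,\cN_i\psi_t},
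\]
and the same identity holds for $\psi'$. Suppose there are uncountably many
values. By separability, there are $t$ and $\tau_k\ne t$ with
$(\psi_{\tau_k},\psi'_{\tau_k})\to(\psi_t,\psi_t')$. Then
$(E_t-E_{\tau_k})/(\lambda(t-\tau_k))$ converges both to
$\norm{\cN_i\psi_t}^2$ and to $\norm{\cN_i\psi_t'}^2$, a contradiction.
\end{proof}

\end{document}
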